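\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defprop}[theo]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{ex}{Example}
\newtheorem*{data}{Data}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\E{\mathcal{E}}
\def\sS{\mathsf{S}}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\pr{\operatorname{pr}}
\def\Wt{\operatorname{Wt}}
\def\ad{{}_{\rm ad}H}

\title{\textsc{Cyclic homology of bosonized Nichols algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

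\begin{document}
\maketitle

\begin{abstract}
Taillefer wrote the cyclic homology of a group algebra as a sum of Connes--Moscovici homologies of centralizers, and noted that the Taft algebras seem to admit no such formula. Over $\CC$, we extend her theorem to the Hopf algebras $\mathfrak B(V)\#\CC G$, where $G$ is any discrete group, acting on $V$ through a finite quotient, and $\mathfrak B(V)$ is the Nichols algebra. Their Connes--Moscovici homology is a direct sum of homologies of centralizers. Their classical cyclic homology is the homology of such a sum under one differential, which in finite dimension vanishes only for group algebras. For finite $G$ it follows that the periodic exact sequence of Connes--Moscovici homology splits, and that the Gerstenhaber bracket on the cohomology of the Hopf algebra is zero.
\end{abstract}

\section{Introduction}

This paper extends Burghelea's decomposition from group algebras to a large class of Hopf algebras which are neither commutative nor cocommutative.

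In \cite{T}, Taillefer attached a cyclic homology $HC_*^{\pi,\alpha,\beta}(H)$ to a Hopf algebra $H$ with a grouplike element $\pi$ and two characters $\alpha,\beta$. It is dual to the theory of Connes and Moscovici \cite{CM}. Her Theorem 3.4 puts the results of Burghelea \cite{B} and Karoubi--Villamayor \cite{KV} in the form
\begin{equation}\label{burg}
HC_*(kG)\cong\bigoplus_{\langle\pi\rangle\in\langle G\rangle}HC_*^{\pi,\varepsilon,\varepsilon}(kG_\pi),
\end{equation}
where $\langle G\rangle$ is the set of conjugacy classes and $G_\pi$ is the centralizer of $\pi$. She also computed both homologies for the Taft algebras, and found that they do not fit into such a formula.

Coefficients were then introduced by Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} and by Jara and \c Stefan \cite{JS}. The closest extensions of \eqref{burg} known to us rest on cocommutativity. Khalkhali and Rangipour \cite{KR} treat cocommutative Hopf algebras with $\pi=1$, and \cite{JS} treats certain coefficients induced from cocommutative Hopf subalgebras. Getzler and Jones \cite{GJ} give a spectral sequence for any crossed product. There are also computations for particular families, such as the rank one Hopf algebras of Carboni, Guccione and Guccione \cite{CGG}.

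We take $k=\CC$ and $H=R\#kG$, where $R=\mathfrak B(V)$ is the Nichols algebra of a finite-dimensional Yetter--Drinfeld module on which $G$ acts through a finite quotient. The group is arbitrary, $R$ may be infinite-dimensional, and no presentation of $R$ is needed. By \cite{A}, this covers all finite-dimensional coradically graded pointed Hopf algebras with abelian group. Our main result, Theorem \ref{main}, has two parts. The first says that for a class of semisimple coefficient modules $L$, which contains the one-dimensional coefficients of \cite{T} under a finiteness condition,
\[
HC_n(H,L)\cong\bigoplus_{\langle\pi\rangle\in\langle G\rangle}\ \bigoplus_{i\ge0}HC^\pi_{n-i}\bigl(kG_\pi;\Tor_i^R(k,L)_\pi\bigr).
\]
The second says that the adjoint module of $H$ has a canonical filtration whose associated graded module $Q$ is in this class, and that
\[
HC_*(H)\cong H_*\Bigl(\ \bigoplus_{\langle\pi\rangle\in\langle G\rangle}HC^\pi_*\bigl(kG_\pi;\Tor_*^R(k,Q)_\pi\bigr),\ \partial\ \Bigr),
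\]
where $\partial$ is given by the connecting maps. When $V=0$ we have $\partial=0$, and this is \eqref{burg} over $\CC$. When $H$ is finite-dimensional and $V\neq0$, we show that $\partial\ne0$. This differential accounts for the discrepancy observed in \cite{T}. Unlike \eqref{burg}, which holds over any commutative ring, our result needs characteristic zero. We do not compute the groups $\Tor^R$ in general.

The proof uses perverse sheaves on symmetric products. Their relation to quantum groups and Nichols algebras is due to Bezrukavnikov, Finkelberg and Schechtman \cite{BFS} and to Kapranov and Schechtman \cite{KS2}. Ellenberg, Tran and Westerland \cite{ETW} and Hoang \cite{Ho} treat shuffle algebras in the plane and the punctured plane, and Chang \cite{Ch} uses purity to compute the invariant cohomology of some Nichols algebras. Stars of rays give paracyclic objects in \cite{DKS}, for sheaves on a surface. Our filtration is modelled on the Jantzen filtration as treated in \cite{BB}. The new step is to realize the cyclic structure by stars in symmetric products, so that purity controls Connes' periodicity operator.

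Section 2 sets up the coefficients and Section 3 reduces the problem to centralizers. Section 4 gives the geometric model, and Section 5 proves the main theorem. In Section 6 we turn to finite groups and to the Taft algebras.

\section{Connes and Moscovici homology with coefficients}

A Yetter--Drinfeld module over $G$ is a $G$-module $W=\bigoplus_{\pi\in G}W_\pi$ with $gW_\pi=W_{g\pi g^{-1}}$. We write $|w|$ for the degree of $w$. The module is \emph{stable} if $\pi$ acts trivially on $W_\pi$ for all $\pi$. It is \emph{of finite type} if each $W_\pi$ is finite-dimensional and $G_\pi$ acts on it through a finite quotient. The module $kG$, with the conjugation action, has both properties.

\begin{data}
Let $k=\CC$, let $G$ be a discrete group, and let $V$ be a finite-dimensional Yetter--Drinfeld module on which $G$ acts through a finite quotient. Its braiding is $c(v\ot v')=|v|v'\ot v$. Let $T=\bigoplus_NV^{\ot N}$ be the shuffle algebra. Its product is the sum of the positive braid lifts of the shuffles, and its coproduct $r\mapsto r'\ot r''$ is deconcatenation. We call $N$ the \emph{length}. The Nichols algebra $R$ is the subalgebra generated by $V$, and $R_+$ is its part of positive length. Put $H=R\#kG$, so that
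\[
grg^{-1}=g\cdot r,\qquad \Delta(rg)=r'|r''|g\ot r''g .
\]
We say that $rg$ has left degree $|r|g$ and right degree $g$. The projection $H\to kG$ is written $\pr$, the antipode $S$, and Connes' periodicity operator $\sS$.
\end{data}

A \emph{stable anti-Yetter--Drinfeld (SAYD) module} is a left $H$-module and right $H$-comodule $M$ such that
\[
(hm)^{(0)}\ot(hm)^{(1)}=h^{(2)}m^{(0)}\ot h^{(3)}m^{(1)}S(h^{(1)}),\qquad m^{(1)}m^{(0)}=m .
\]
It defines a cyclic module $C_p(H,M)=M\,\square_H\,H^{\ot p+1}$, where the cotensor product uses the diagonal left coaction \cite{HKRS,JS}. The faces $d_i$ with $i<p$ multiply adjacent factors, the degeneracies insert $1$, and
\[
t(m\ot h_0\ot\cdots\ot h_p)=h_p^{(1)}m\ot h_p^{(2)}\ot h_0\ot\cdots\ot h_{p-1},\qquad d_p=d_0t .
\]
Its cyclic homology is $HC_*(H,M)$. For any comodule $M$, applying $\varepsilon$ to $h_0$ gives an isomorphism
\begin{equation}\label{bar}
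C_p(H,M)\cong M\ot H^{\ot p}.
\end{equation}
The inverse sends $m\ot h_1\ot\cdots\ot h_p$ to $m^{(0)}\ot m^{(1)}S(h_1^{(1)}\cdots h_p^{(1)})\ot h_1^{(2)}\ot\cdots\ot h_p^{(2)}$. In particular $C_*(H,-)$ is exact. The Hochschild complex becomes the bar complex of $\Tor^H_*(k,M)$, whose last face is the action of $h_p$ on $m$.

\begin{ex}
The adjoint module $\ad$ is $H$ with coaction $\Delta$ and action $h\cdot m=h^{(2)}mS(h^{(1)})$. Here $C_*(H,\ad)$ is the usual cyclic module of the algebra $H$.
\end{ex}

\begin{ex}
Let $(\pi,\alpha,\beta)$ satisfy the conditions \textsc{(cm)} of \cite{T}, namely $\alpha(\pi)=\beta(\pi)=1$ and $(\alpha*\pi S*\beta)^2=id$. Put $\chi=\alpha^{-1}*\beta$. The line $k_{\pi,\chi}$, with coaction $\pi$ and action $\chi$, is a SAYD module. Applying $h\mapsto\alpha(h^{(1)})h^{(2)}$ to every factor identifies $C_*^{(\pi,\alpha,\beta)}(H)$ with the right-hand side of \eqref{bar}. Hence $HC_*^{\pi,\alpha,\beta}(H)\cong HC_*(H,k_{\pi,\chi})$.
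\end{ex}

\begin{ex}
A $G_\pi$-module $U$ on which $\pi$ acts trivially is a SAYD module over $kG_\pi$, with coaction $\pi$. We write $A_{\pi,U}$ for its cyclic module and $HC^\pi_*(kG_\pi;U)$ for the cyclic homology. For $U=k$ this is the summand of \eqref{burg}.
\end{ex}

Call an element of an $H$-comodule $M$ \emph{singular} if its coaction lies in $M\ot kG$. Since $kG$ is the coradical of $H$, every nonzero comodule has nonzero singular elements.

\begin{defprop}\label{nabla}
Let $W$ be a stable Yetter--Drinfeld module over $G$. Let $\nabla(W)$ be the span of the $w\ot a\in W\ot H$ such that $a$ has left degree $|w|$. The coaction $id\ot\Delta$ and the action
\[
h(w\ot a)=\pr(h^{(2)})w\ot h^{(3)}aS(h^{(1)})
\]
make it a SAYD module, and $\nabla(kG)=\ad$. Its singular elements form its length zero part, which is $W$. The submodule $L(W)$ generated by $W$ is a SAYD module, and it is semisimple if $W$ is of finite type.
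\end{defprop}

\begin{proof}
The axioms follow by substitution, and the singular elements are found by applying $\varepsilon$ to the first leg of $\Delta a$. The submodule generated by a subcomodule is a subcomodule, by the first SAYD axiom. If $W$ is simple, a nonzero SAYD submodule of $L(W)$ meets $W$, hence contains $W$, hence is $L(W)$. By Maschke's theorem a module of finite type is a direct sum of simple ones.
\end{proof}

\begin{lemma}\label{recog}
Let $Q=\bigoplus_{N\ge0}Q_N$ be a SAYD module graded by length. If its singular elements map bijectively onto $W'=Q/R_+Q$, then $Q\cong L(W')$.
\end{lemma}

\begin{proof}
The quotient $W'$ is a stable Yetter--Drinfeld module over $G$, and $m\mapsto\overline{m^{(0)}}\ot m^{(1)}$ is a morphism $Q\to\nabla(W')$. It maps the singular elements bijectively to $W'$, so it is injective. These elements generate $Q$ by the graded Nakayama lemma, so the image is $L(W')$.
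\end{proof}

\section{Reduction to centralizers}

From now on $W$ is stable and of finite type. The reduction in this section follows \cite{GJ} and \cite{T}. Put
\[
D_p=W\ot R^{\ot p+1}\ \subset\ \widetilde D_p=W\ot T^{\ot p+1},
\]
with the diagonal action of $G$. The element $w\ot r_0\ot\cdots\ot r_p$ has a total length $N$ and a degree $\pi=(|r_0|\cdots|r_p|)^{-1}|w|$. Each component $\widetilde D_{p,N,\pi}$ is finite-dimensional, and $G_\pi$ acts on it through a finite quotient. In degree $\pi$, set
\begin{equation}\label{tau}
\tau(w\ot r_0\ot\cdots\ot r_p)=|\pi^{-1}r_p|\,w\ot\pi^{-1}r_p\ot r_0\ot\cdots\ot r_{p-1}.
\end{equation}
Let $d_i$ multiply $r_i$ and $r_{i+1}$ for $i<p$, let $d_p=d_0\tau$, and let the degeneracies insert $1$. This is a paracyclic module. The operators preserve $N$ and $\pi$ and commute with $G$, and stability gives $\tau^{p+1}=\pi^{-1}$.

Let $\mu:D_p\to D_0$ multiply all the $r_i$. Let $\delta:D_p\to D_p\ot R^{\ot p+1}$ deconcatenate each $r_i$ and then braid each $r_i''$ to the right, past $r'_{i+1},\dots,r'_p$. We identify $D_0$ with $\nabla(W)$ by $w\ot r\mapsto w\ot r\pi$. The subcomodules of $\nabla(W)$ are then the $G$-graded subspaces $M$ with $\delta M\subset M\ot R$. For such an $M$, put
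\[
D_p(M)=\{y\in D_p:\ (\mu\ot id)\delta y\in M\ot R^{\ot p+1}\}.
\]

\begin{prop}\label{model}
Let $M\subset\nabla(W)$ be a $G$-stable subcomodule. Then
\begin{equation}\label{split}
C_p(H,M)\cong\bigoplus_{(g_0,\dots,g_p)\in G^{p+1}}D_p(M)_{g_0\cdots g_p},
\end{equation}
and $M$ is a submodule if and only if $d_1D_1(M)\subset M$. In that case the degeneracies and the faces $d_i$ with $i<p$ act diagonally in \eqref{split}, and
\[
t(y;g_0,\dots,g_p)=(g_p\tau y;g_p,g_0,\dots,g_{p-1}).
\]
Moreover the homology of $D_*(M)$ is $\Tor^R_*(k,M)$.
\end{prop}

\begin{proof}
We have $C_p(H,\nabla(W))=W\square_{kG}H^{\ot p+1}$, and there $t$ moves $h_p$ to the front and lets its left degree act on $w$. Send $w\ot r_0g_0\ot\cdots\ot r_pg_p$ to
\[
(w\ot r_0\ot g_0r_1\ot g_0g_1r_2\ot\cdots\ot g_0\cdots g_{p-1}r_p;\ g_0,\dots,g_p).
\]
This gives \eqref{split} and the formulas for $M=\nabla(W)$. The subspace $C_p(H,M)$ is cut out by the condition
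\[
(w\ot h_0^{(1)}\cdots h_p^{(1)})\ot h_0^{(2)}\ot\cdots\ot h_p^{(2)}\in M\ot H^{\ot p+1},
\]
which in the new coordinates is the condition defining $D_p(M)$.

The summands with $g_1=\cdots=g_p=1$ form a copy of $D_*(M)$, and \eqref{bar} maps it onto $M\ot R^{\ot p}$ with the faces of the bar complex. In particular $d_1$ is the action of $R$. The remaining assertions follow.
\end{proof}

Thus $\Tor^R_*(k,M)$ is a Yetter--Drinfeld module over $G$. In the bar complex, $m\ot r_1\ot\cdots\ot r_p$ has degree $\sigma(|r_1|\cdots|r_p|)^{-1}$ if $m$ has degree $\sigma$ for the coaction of $kG$. This module is stable, because $\tau^{p+1}$ is homotopic to the identity in any paracyclic module \cite{GJ}.

For SAYD submodules $M'\subset M$ graded by length, put $D(M/M')=D(M)/D(M')$. Let $\widehat G_\pi$ be the set of irreducible representations of $G_\pi$ which have finite image and are trivial on $\pi$. For a graded subquotient $M$ of $\nabla(W)$ and $U\in\widehat G_\pi$, the space
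\[
D(M)_{N,\pi,U}=\Hom_{G_\pi}(U,D(M)_{N,\pi})
\]
is a cyclic module, finite-dimensional in each degree.

\begin{prop}\label{reduc}
There is a quasi-isomorphism of cyclic modules, natural in $M$,
\[
\bigoplus_{\langle\pi\rangle\in\langle G\rangle}\ \bigoplus_{U\in\widehat G_\pi}\ \bigoplus_{N\ge0}A_{\pi,U}\times D(M)_{N,\pi,U}\longrightarrow C_*(H,M),
\]
where $\times$ is the degreewise tensor product.
\end{prop}

\begin{proof}
Split \eqref{split} according to the conjugacy class of $g_0\cdots g_p$. The summand of $\langle\pi\rangle$ is the diagonal of a bisimplicial module which, in one direction, is the bar complex of $G$ with coefficients in $\bigoplus_{\sigma\in\langle\pi\rangle}D_p(M)_\sigma$. The terms with all $g_i\in G_\pi$ and $g_0\cdots g_p=\pi$ form a cyclic submodule, which comes in the same way from the bar complex of $G_\pi$ with coefficients in $D_p(M)_\pi$. The inclusion is a quasi-isomorphism by Shapiro's lemma and the Eilenberg--Zilber theorem.

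Now decompose $D(M)_{N,\pi}$ into isotypic components under $G_\pi$. If the central element $\pi$ acts on an irreducible $U$ by a scalar other than $1$, then $H_*(G_\pi,U)=0$, and the corresponding summand is acyclic. The other summands are those displayed.
\end{proof}

\section{Cyclic modules and perverse sheaves}

\subsection{Stars}

Let $X_N=\mathrm{Sym}^N\CC$. We stratify it by the multiplicities of the points, recording the multiplicity of $0$ separately. Perverse sheaves on $X_N$ are taken constructible for this stratification. For $Z\subset\CC$, let $Z^{(N)}\subset X_N$ be the set of divisors supported in $Z$, and let $Z^{[N]}$ be the subset of those with distinct points. Identify $S^1$ with $\RR/\mathbb Z$. For a nonempty finite set $I\subset S^1$, the \emph{star} $Y_I$ is the union of the closed rays from $0$ with angles in $I$.

We use two standard facts.
\begin{itemize}
\item \emph{Isotopy.} Consider a continuous family of open embeddings $O\to\CC$, indexed by a convex set, in which the preimage of $0$ is constant. The induced maps on $O^{(N)}$ preserve the strata, so the pull-backs of a constructible complex along them are canonically identified \cite[2.7.8]{KaS}.
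\item \emph{Contraction.} If $i_0$ is the inclusion of the origin, then $R\Gamma_c(X_N,\F)=i_0^!\F$ \cite[3.7.5]{KaS}.
\end{itemize}

\begin{lemma}\label{conc}
If $\F$ is perverse on $X_N$, then $H^n_c(Y_I^{(N)},\F)=0$ for $n\neq0$. If $\F$ is constructible for the stratification which does not distinguish $0$, the same holds for $\RR^{(N)}$. For every open $O\subset Y_I^{(N)}$ we have $H^n_c(O,\F)=0$ for $n>0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be a perverse sheaf on $\CC^N$, constructible for the complexification of a real central hyperplane arrangement. Its $!$-restriction to $\RR^N$ is a sheaf in degree $0$ (\cite{KS1}, recalled in \cite[\S1.1]{KS2}). That sheaf is conic, so it has no higher cohomology. By duality, $H^*_c(\RR^N,\mathcal G)$ lies in degree $0$.

Let $q:\CC^N\to X_N$ send $(w_i)$ to the divisor of the $w_i^2$. It is the quotient by the Weyl group of type $B_N$, and $q^{-1}([0,\infty)^{(N)})=\RR^N$. By averaging, $\F$ is a summand of $q_*q^*\F$. As $q$ is finite, $\F$ is then a summand of $q_*\mathcal G$, where $\mathcal G={}^pH^0(q^*\F)$. This settles the case of one ray. The symmetric group settles the case of $\RR^{(N)}$ in the same way.

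For $p+1$ rays we may assume, by isotopy, that they are equally spaced. Let $f:X_N\to X_N$ be induced by $z\mapsto z^{p+1}$. It is finite and is a covering over each stratum, so $f_*\F$ is perverse and constructible. Since $Y_I^{(N)}=f^{-1}([0,\infty)^{(N)})$, the case of one ray applies.

Finally, a stratum of complex dimension $d$ meets $Y_I^{(N)}$ in real dimension $d$, and the stalks of $\F$ on it vanish in degrees above $-d$. This gives the last assertion.
\end{proof}

Let $K_m$ be the compact space of nonempty subsets of $S^1$ with at most $m$ elements. Let $Z_m\subset K_m\times X_N$ be the closed set of pairs $(I,z)$ with $z\in Y_I^{(N)}$. Pull $\F$ back to $Z_m$ and push it to $K_m$ with compact supports. By Lemma \ref{conc}, the result is a sheaf $\E(\F)$, which is an exact functor of $\F$. By isotopy, it is locally constant where the cardinality of $I$ is constant.

Its stalks at the sets $I=\{\theta_0,\dots,\theta_p\}$ with $0\le\theta_0<\cdots<\theta_p<1$ are therefore identified with one another. Write
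\[
E_p(\F)=H^0_c(Y_I^{(N)},\F)^*
\]
for the dual stalk. Merging the rays $i$ and $i+1$ gives $d_i:E_p(\F)\to E_{p-1}(\F)$ for $i<p$, as the transpose of a generization map. Carrying the last ray across the angle $0$ gives an automorphism $\tau$, and merging the last ray with the first gives $d_p=d_0\tau$.

\begin{prop}\label{compare}
Let $b=\sum(-1)^id_i$. For every perverse sheaf $\F$ on $X_N$,
\[
H_n(E_*(\F),b)\cong H^n_c(X_N,\F)^*.
\]
If $\F$ is $S^1$-equivariant, then $\tau^{p+1}=1$ on $E_p(\F)$, and the $n$th homology of Connes' complex $\bigl(E_p(\F)/(1-(-1)^p\tau),\,b\bigr)$ is $H^n_{c,S^1}(X_N,\F)^*$.
\end{prop}

\begin{proof}
Let $K_m^0\subset K_m$ consist of the sets containing the angle $0$. It has one cell in each dimension $p<m$, the simplex $0=\theta_0<\cdots<\theta_p<1$. The faces of this simplex are the mergings described above. So the cellular cochain complex of $\E(\F)$ on $K_m^0$ is the dual of $(E_*(\F),b)$, truncated at $p<m$. With constant coefficients, this shows that $K^0_\infty=\bigcup_mK_m^0$ is acyclic.

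Consider the proper projections to $X_N$ from $Z_m$ and from its part over $K_m^0$. Every fibre, with one exception, consists of the sets $I\in K_m$ containing a given set of $s$ points, where $1\le s\le N+1$. Cutting the circle at these points identifies the fibre with the $(m-s)$-skeleton of $(K_\infty^0)^s$. The exception is the fibre of $Z_m$ over the origin. It is $K_m$, which has the homotopy type of a sphere of dimension $m$ or $m-1$ \cite{Tu}. So all fibres are acyclic in a range which grows with $m$. By proper base change, for fixed $n$ and large $m$,
\[
H^n_c(X_N,\F)\cong H^n(K_m^0,\E(\F)),\qquad H^n_{c,S^1}(X_N,\F)\cong H^n_{S^1}(K_m,\E(\F)),
\]
the second isomorphism being for equivariant $\F$. This proves the first assertion.

In the equivariant case, $\tau^{p+1}$ is the transport along a full rotation, so it is trivial. Filter $K_m$ by cardinality. The stratum of cardinality $p+1$ is the quotient of $S^1\times\mathring\Delta^p$ by the cyclic group of order $p+1$, whose generator multiplies the orientation of $\Delta^p$ by $(-1)^p$. Its compactly supported equivariant cohomology thus lies in degree $p$, and consists of the functionals on $E_p(\F)$ invariant under $(-1)^p\tau$. Restriction to $K_m^0$ respects the filtrations, and embeds these functionals in the cellular cochains. The differential between them is therefore the transpose of $b$.
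\end{proof}

\subsection{The local systems}

Take as base point of $(\CC^*)^{[N]}$ a configuration with distinct nonzero angles, ordered by angle. Let $b_i$ be the half twist in which the point $i$ passes \emph{outside} the point $i+1$. Let $\mathsf r$ move all the points one step forward, so that the last one crosses the angle $0$. The fundamental group is generated by these elements, subject to the braid relations among the $b_i$ and to
\[
\mathsf rb_i=b_{i+1}\mathsf r\quad(i\le N-2),\qquad \mathsf r^2b_{N-1}=b_1\mathsf r^2
\]
(see \cite{KP}). On $(W\ot V^{\ot N})_\pi$, let $b_i$ act by $c$ in the positions $i$ and $i+1$, and let $\mathsf r$ act by the formula \eqref{tau}. The relations hold, because $c$ commutes with $G$ and preserves the product of the degrees. We obtain a local system $\LL_{N,\pi}$, on which the full rotation $\mathsf r^N$ acts by $\pi^{-1}$.

This local system has finite monodromy. Indeed, the braids permute the finitely many nonzero summands $W_\sigma\ot V_{g_1}\ot\cdots\ot V_{g_N}$. A pure braid which fixes a summand acts on it by an element of $G_\sigma\times G^N$, and such elements give only finitely many operators.

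Let $\mathrm{sgn}$ be the sign local system. Starting from $(\LL_{N,\pi}^*\ot\mathrm{sgn})[N]$, define two complexes on $X_N$:
\begin{itemize}
\item $\J_{N,\pi}$ is its extension by zero;
\item $\PP_{N,\pi}$ is the extension by zero of its intermediate extension to $(\CC^*)^{(N)}$.
\end{itemize}
The open embeddings involved are affine. So both complexes are perverse, and $\PP_{N,\pi}$ is a quotient of $\J_{N,\pi}$. Let $\Omega=\CC\setminus[0,\infty)$. On $\Omega^{(N)}$, let $\I_N=\bigoplus_g\I_{N,g}$ be the intermediate extension built in the same way from the braid action on $V^{\ot N}=\bigoplus_g(V^{\ot N})_g$.

Lemma \ref{geo} below is the annular form of a theorem of \cite{KS2}. We prove it in order to fix the conventions.

\begin{lemma}\label{geo}
We have $E_*(\J_{N,\pi})=\widetilde D_{*,N,\pi}$ and $E_*(\PP_{N,\pi})=D_{*,N,\pi}$, compatibly with the faces and with $\tau$.
\end{lemma}

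\begin{proof}
On $(Y_I\setminus0)^{[N]}$, the sheaf $\mathrm{sgn}$ is the orientation sheaf. By Poincar\'e duality, $E_p(\J_{N,\pi})$ is the space of sections of $\LL_{N,\pi}$ over this manifold. Its components are cells, indexed by the number of points on each ray. On each cell, trivialize $\LL_{N,\pi}$ by tilting the rays slightly, so that inner points precede outer points. This gives $\widetilde D_{p,N,\pi}$.

When two adjacent rays merge, a configuration on the merged ray is the limit of one nearby configuration for each way of distributing its points between the two rays. The corresponding transport makes each point of the first ray pass outside the points of the second ray which lie nearer to $0$. This is the positive lift of a shuffle. Summing over the distributions gives the product of $T$. Carrying the last ray across the angle $0$ is a power of $\mathsf r$, which gives \eqref{tau}.

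Let $\ell\subset\Omega$ be an open ray, and put $R'_N=H^0_c(\ell^{(N)},\I_N)^*$. Polar coordinates identify $(\Omega,\ell)$ with $(\CC,\RR)$, so $R'_N\subset V^{\ot N}$ by Lemma \ref{conc}. Surrounding the rays by disjoint sectors and using the K\"unneth formula, we get $E_p(\PP_{N,\pi})=(W\ot R'^{\,\ot p+1})_{N,\pi}$. It remains to show that $R'=R$.

Push $\I_N$ forward, with compact supports, along the angle map $\Omega^{(N)}\to(0,1)^{(N)}$. The target has a cell of dimension $s$ for each composition $N=n_1+\cdots+n_s$. We obtain a sheaf whose stalk on that cell is $(R'_{n_1}\ot\cdots\ot R'_{n_s})^*$. As above, its generization maps are transposes of shuffle products. So $R'$ is a subalgebra of $T$, and the cellular complex shows that $H^1_c(\Omega^{(N)},\I_N)$ is dual to $(R'_+/R_+'^{\,2})_N$.

By contraction, this group is a costalk of $\I_N$ at a point of the one-dimensional stratum. For $N\ge2$ that stratum is not open, and the costalks of an intermediate extension there vanish in degrees $\le1$. Hence $R'$ is generated by $R'_1=V$.
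\end{proof}

\subsection{Submodules}

For $\varrho>0$, let $B_\varrho=\{|z|<\varrho\}$ and $\Omega_\varrho=\Omega\cap\{|z|>\varrho\}$. On the open set $B_\varrho^{(a)}\times\Omega_\varrho^{(e)}$ of $X_{a+e}$ we have
\begin{equation}\label{fact}
\PP_{a+e,\pi}\cong\bigoplus_{g\in G}\PP_{a,g\pi}\boxtimes\I_{e,g}.
\end{equation}
It suffices to check this for the local systems. Choose a base point in which the inner points come first. The half twists within each group of points act as required. To go once around $0$, the last inner point must pass inside all the outer points. If their total degree is $g$, this acts on its label by $g^{-1}$, and crossing the angle $0$ then acts by $\pi^{-1}$. The result is \eqref{tau} for the degree $g\pi$, and the outer labels are unchanged.

Take a star with nonzero angles. By isotopy, truncating its rays does not change the groups $H^0_c$. Extension by zero from the open set in \eqref{fact} is transposed to restriction of sections. To pass from the ordering ray by ray to the ordering with the inner points first, one moves the outer points forward, outside the inner ones. Hence \emph{this extension by zero is the transpose of the component of $\delta$ of lengths $(a,e)$}.

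Call a family of perverse quotients $\F_{N,\pi}$ of the $\PP_{N,\pi}$ \emph{admissible} if it is preserved by $G$ and if \eqref{fact} induces $\F_{a+e,\pi}\cong\bigoplus_g\F_{a,g\pi}\boxtimes\I_{e,g}$ for all $a,e,\varrho$. Put $E_p(\F)=\bigoplus_{N,\pi}E_p(\F_{N,\pi})\subset D_p$.

\begin{prop}\label{sub}
If $\F$ is admissible, then $M=E_0(\F)$ is a SAYD submodule of $\nabla(W)$, and $E_*(\F)=D_*(M)$.
\end{prop}

\begin{proof}
Admissibility gives $\delta E_p(\F)\subset E_p(\F)\ot R^{\ot p+1}$. So $M$ is a $G$-stable subcomodule. As $E_*(\F)$ is stable under the faces, we also get $E_p(\F)\subset D_p(M)$. We compare dimensions.

By Lemma \ref{conc}, $\dim E_p(\F_{N,\pi})$ is the compactly supported Euler characteristic of $\F_{N,\pi}$ on $Y_I^{(N)}$. Cut this space according to the multiplicity $a$ of $0$, and let $f_{a,\sigma}$ be the Euler characteristic of the stalk of $\F_{a,\sigma}$ at the origin. Admissibility and the equality $R'=R$ give
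\[
\dim E_p(\F_{N,\pi})=\sum_{e,g}f_{N-e,g\pi}\dim(R^{\ot p+1})_{e,g}.
\]
Write $R^{\ot p+1}=R\ot R^{\ot p}$ and use the case $p=0$. The sum becomes
\begin{equation}\label{dim}
\sum_{e,g}\dim M_{N-e,g\pi}\ \dim(R^{\ot p})_{e,g}.
\end{equation}

On the other hand, filter $D_p(M)$ by the total length $e$ of $r_1,\dots,r_p$. For $y\in D_p(M)$, the term with the largest $e$ is a component of $(\mu\ot id)\delta y$: the one whose second factor lies in $1\ot(R^{\ot p})_e$. This leading term therefore lies in $M\ot R^{\ot p}$. So $\dim D_p(M)_{N,\pi}$ is at most \eqref{dim}, and $E_p(\F)=D_p(M)$. In particular $d_1D_1(M)\subset M$, and $M$ is a submodule by Proposition \ref{model}.
\end{proof}

\section{Cyclic homology of a bosonized Nichols algebra}

We use the following properties of Saito's mixed Hodge modules \cite{Sa}.
\begin{itemize}
\item A local system with finite monodromy on a smooth variety of dimension $N$, shifted by $N$, is pure of weight $N$. So are its intermediate extensions.
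\item The weight filtration is functorial and local for the analytic topology. It is compatible, up to the shift of weights, with smooth pull-backs and with exterior products by pure modules.
\item The functors $f_!$ do not raise weights, and the functors $f^!$ do not lower them.
\item A pure complex is a direct sum of shifted simple perverse sheaves.
\end{itemize}
Our complex local systems are summands of complexified rational ones with finite monodromy, so these properties apply to them.

In particular $\PP_{N,\pi}$ has a finite weight filtration $\Wt$, with weights at most $N$, and $\I_e$ is pure of weight $e$. By the second property, for each $m\ge0$ the quotients $\PP_{N,\pi}/\Wt_{N-m-1}$ form an admissible family. Proposition \ref{sub} gives SAYD submodules, graded by length,
\[
0=M_{-1}\subset M_0\subset M_1\subset\cdots,\qquad\bigcup_mM_m=\nabla(W).
\]
Put $Q_m=M_m/M_{m-1}$ and $\Q^m_{N,\pi}=\mathrm{gr}^{\Wt}_{N-m}\PP_{N,\pi}$. By exactness, $D(Q_m)_{N,\pi}=E(\Q^m_{N,\pi})$.

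\begin{prop}\label{layers}
Each $Q_m$ is a direct sum of modules $L(W')$ with $W'$ stable of finite type. Moreover $Q_0=L(W)$.
\end{prop}

\begin{proof}
The sheaf $\Q=\Q^m_{N,\pi}$ is semisimple. Write $\Q=\Q'\oplus\Q''$, where $\Q'$ is supported at the origin and no summand of $\Q''$ is. Then $H^0(i_0^*\Q'')=H^0(i_0^!\Q'')=0$. We have $(Q_m)_{N,\pi}=E_0(\Q')\oplus E_0(\Q'')$.

By Proposition \ref{compare} and contraction, $H_0(E_*(\Q''))=0$ and $H_0(E_*(\Q'))=E_0(\Q')$. By Proposition \ref{model}, $E_0(\Q')$ therefore maps bijectively onto $(Q_m/R_+Q_m)_{N,\pi}$.

Let $Y$ be a closed ray of nonzero angle. The open sets $Y^{(N)}\cap(B_\varrho^{(N-e)}\times\Omega_\varrho^{(e)})$, for $e\ge1$ and $\varrho>0$, cover $Y^{(N)}\setminus\{0\}$. By the last assertion of Lemma \ref{conc} and Mayer--Vietoris, their groups $H^0_c$ span $H^0_c(Y^{(N)}\setminus\{0\},\Q)$. Their images in $H^0_c(Y^{(N)},\Q)$ thus span the kernel of the restriction to $H^0(i_0^*\Q)$. This kernel is $H^0_c(Y^{(N)},\Q'')$. Transposing, the elements killed by all the components of $\delta$ with $e\ge1$ form exactly $E_0(\Q')$. These are the singular elements.

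Lemma \ref{recog} now shows that $Q_m\cong L(Q_m/R_+Q_m)$, and the part of $Q_m/R_+Q_m$ of any given length is of finite type. Finally, $M_0$ contains the length zero part $W$ of $\nabla(W)$, which is the space of all singular elements. Hence $M_0=L(W)$.
\end{proof}

\begin{prop}\label{pure}
Fix $N$, $\pi$ and $U\in\widehat G_\pi$, and write $D[M]=D(M)_{N,\pi,U}$.
\begin{enumerate}
\item[(a)] The operator $\sS$ is surjective on $HC_*(D[Q_m])$.
\item[(b)] The spectral sequence with $E^1=\bigoplus_mHC_*(D[Q_m])$, converging to $HC_*(D[\nabla(W)])$, degenerates at $E^2$.
\item[(c)] If $N>0$, then $\sS=0$ on $HC_*(D[\nabla(W)])$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\PP$ and $\Q^m$ be the multiplicity sheaves of $U^*$ in $\PP_{N,\pi}$ and $\Q^m_{N,\pi}$, so that $E(\Q^m)=D[Q_m]$. Since $\pi$ acts trivially on $U$, the full rotation acts trivially on the underlying local system. So $\PP$ and its weight filtration are $\CC^*$-equivariant. They descend to the varieties
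\[
f:X_N\times_{\CC^*}(\CC^{d+1}\setminus0)\longrightarrow\mathbb P^d,
\]
which compute $H^n_{c,S^1}$ when $d$ is large compared with $n$.

In characteristic zero, Connes' complex computes cyclic homology \cite[2.1.5, 2.5.9]{L}. By Proposition \ref{compare}, for every subquotient of the filtration the groups $HH_n$ and $HC_n$ have the same dimensions as $H^n_c$ and $H^n_{c,S^1}$. In a long exact sequence of finite-dimensional spaces which vanishes in low degrees, the dimensions determine the ranks of all the maps. This has two consequences. First, comparing Connes' sequence with the Gysin sequence, $\sS$ has the same ranks as the generator $u$ of $H^2(BS^1)$. Second, using the subquotients $M_m/M_{m-2}$, the differential $d^1$ has the same ranks as the first differential in the spectral sequence of the weight filtration. It is therefore enough to argue on the geometric side.

We use the contraction argument of \cite{Sp}. Let $s$ be the zero section of $f$. Then $f_!\Q^m=s^!\Q^m$, so this complex is pure. It splits into shifted local systems, which are constant because $\mathbb P^d$ is simply connected. Hence $H^*_{c,S^1}(X_N,\Q^m)$ is a free $k[u]$-module, which proves (a).

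It also follows that $H^n_{c,S^1}(X_N,\Q^m)$ is pure of weight $n+N-m$. The differential $d_j$ maps it to a subquotient of $H^{n+1}_{c,S^1}(X_N,\Q^{m+j})$, which has weight $n+1+N-m-j$. So $d_j=0$ for $j\ge2$, which proves (b).

Finally, $H^*_{c,S^1}(X_N,\PP)$ is a module over $H^*_{S^1}((\CC^*)^{(N)})$. The product of the $N$ points is an equivariant map to $\CC^*$, on which $S^1$ acts with weight $N$. For $N>0$ this forces $u=0$, which proves (c).
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $G$ be a discrete group, and let $V$ be a finite-dimensional complex Yetter--Drinfeld module on which $G$ acts through a finite quotient. Put $R=\mathfrak B(V)$ and $H=R\#kG$.
\begin{enumerate}
\item[(i)] If $L$ is a direct sum of modules $L(W)$, with $W$ stable of finite type, then
\[
HC_n(H,L)\cong\bigoplus_{\langle\pi\rangle\in\langle G\rangle}\ \bigoplus_{i=0}^nHC^\pi_{n-i}\bigl(kG_\pi;\Tor_i^R(k,L)_\pi\bigr).
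\]
\item[(ii)] The adjoint module $\ad$ has a canonical filtration by SAYD submodules whose associated graded module $Q=\bigoplus_{m\ge0}Q_m$ is semisimple, of the kind considered in (i). Let $\partial$ be the sum of the connecting maps $HC_n(H,Q_m)\to HC_{n-1}(H,Q_{m-1})$. There is a graded isomorphism
\[
HC_*(H)\cong H_*\Bigl(\ \bigoplus_{\langle\pi\rangle\in\langle G\rangle}HC^\pi_*\bigl(kG_\pi;\Tor_*^R(k,Q)_\pi\bigr),\ \partial\ \Bigr),
\]
where the complex carries the total degree.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{reduc} we may fix $N$, $\pi$ and $U$. Put $A=A_{\pi,U}$. For any cyclic module $D$ there is a K\"unneth exact sequence \cite[4.3.11]{L}
\begin{equation}\label{kunneth}
\cdots\to HC_n(A\times D)\to(HC(A)\ot HC(D))_n\xrightarrow{\ \Theta\ }(HC(A)\ot HC(D))_{n-2}\to\cdots,
\end{equation}
where $\Theta=\sS\ot1-1\ot\sS$. It comes from a short exact sequence of complexes which is natural in $D$, so it is compatible with connecting maps.

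(i) Take $D=D[Q_m]$. By Proposition \ref{pure}(a), $\sS$ has a section $\mathsf s$ on $HC(D)$, and its kernel is $HH(D)$. The map $\Theta(1\ot\mathsf s)=\sS\ot\mathsf s-1$ is invertible, since $\sS$ is locally nilpotent on $HC(A)$. So $\Theta$ is surjective, and its kernel is isomorphic to the cokernel of $1\ot\mathsf s$. Therefore
\[
HC(A\times D)\cong HC(A)\ot HH(D)=HC^\pi(kG_\pi;U)\ot\Hom_{G_\pi}\bigl(U,\Tor^R(k,Q_m)_{N,\pi}\bigr).
\]
Since $\Tor^R(k,Q_m)$ is stable, summing over $U$, $N$ and $\langle\pi\rangle$ gives the formula for $Q_m$. For $m=0$ this is the formula for $L(W)$, and both sides commute with direct sums.

(ii) Take $W=kG$, so that $\nabla(W)=\ad$. The first assertion follows from Proposition \ref{layers} and Definition-Proposition \ref{nabla}. In length $0$ only $Q_0$ is nonzero, and there is nothing more to prove. Let $N>0$ and $D=D[\nabla(W)]$. Write $E^j(D)$ and $E^j(A\times D)$ for the pages of the spectral sequences of the filtration. By (i), we must show that $E^2(A\times D)\cong HC(A\times D)$.

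As $\Theta$ is surjective for each layer, we have an exact sequence of complexes
\[
0\to E^1(A\times D)\to HC(A)\ot E^1(D)\xrightarrow{\ \Theta\ }HC(A)\ot E^1(D)\to0 .
\]
By Proposition \ref{pure}(b) and (c), $E^2(D)\cong HC(D)$, and $\sS$ is zero on both. So $\Theta$ induces $\sS\ot1$ on $HC(A)\ot E^2(D)$. The kernel and the shifted cokernel of $\sS$ on $HC(A)$ add up to $HH(A)$, by Connes' sequence. The long exact homology sequence thus gives
\[
E^2(A\times D)\cong HH(A)\ot E^2(D).
\]
The same argument applied to \eqref{kunneth} gives $HC(A\times D)\cong HH(A)\ot HC(D)$. The two right-hand sides are isomorphic.
\end{proof}

\begin{rmk}
If $V=0$, then $Q=Q_0=kG$ and $\partial=0$, and $\Tor^R_*(k,Q)_\pi$ is the trivial module in degree $0$. Part (ii) is then \eqref{burg} over $\CC$. For arbitrary $V$, the isomorphism \eqref{burg} is the length zero part of (ii).
\end{rmk}

\begin{cor}\label{cm}
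Let $(\pi,\alpha,\beta)$ satisfy \textsc{(cm)} for $H$. Assume that $\alpha$ and $\beta$ vanish on $V$ and have finite order on $G$; this is automatic if $H$ is finite-dimensional. With $\chi=\alpha^{-1}*\beta$,
\[
HC_n^{\pi,\alpha,\beta}(H)\cong\bigoplus_{\langle\sigma\rangle\in\langle G\rangle}\ \bigoplus_{i=0}^nHC^\sigma_{n-i}\bigl(kG_\sigma;\Tor_i^R(k,k_{\pi,\chi})_\sigma\bigr).
\]
\end{cor}

\begin{proof}
By Lemma \ref{recog}, $k_{\pi,\chi}=L(W)$, where $W$ is its restriction to $G$. This $W$ is stable and of finite type.
\end{proof}

\section{Case of a finite group}

\subsection{Periodicity and the Gerstenhaber bracket}

Let $G$ be finite. Then $A_{\pi,U}$ is acyclic unless $U$ is trivial, in which case it is quasi-isomorphic to the constant cyclic module $k$. Propositions \ref{reduc} and \ref{pure}(a) show that $\sS$ is surjective on $HC_*(H,L(W))$. In particular:

\begin{cor}\label{splitting}
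For $G$ finite and $(\pi,\alpha,\beta)$ as in Corollary \ref{cm}, the long periodic exact sequence breaks into short exact sequences, and
\[
HC_n^{\pi,\alpha,\beta}(H)\cong\bigoplus_{j\ge0}H_{n-2j}(H,{}_\beta k_\alpha).
\]
\end{cor}

This formula was obtained for the Taft algebras in \cite{T}, and for cocommutative Hopf algebras with trivial data in \cite{KR}. Karada\u g and Witherspoon \cite{KW} proved the next statement, in positive degrees, for tensor products of Taft algebras.

\begin{cor}
For $G$ finite and $V$ finite-dimensional, the Gerstenhaber bracket on $\Ext^*_H(k,k)$ is zero.
\end{cor}

\begin{proof}
Let $G'=G\times C$, where $C$ is cyclic of order $\#G$ and its generator $\pi$ acts on $V$ by $v\mapsto|v|v$. Put $H'=R\#kG'$. Since $S^2(v)=|v|^{-1}v|v|$, the triple $(\pi,\varepsilon,\varepsilon)$ satisfies \textsc{(cm)} for $H'$. By Menichi's theorem \cite{M}, $\Ext^*_{H'}(k,k)$ is then a Batalin--Vilkovisky algebra, whose operator is the transpose of Connes' operator $B$ on $C_*^{(\pi,\varepsilon,\varepsilon)}(H')$. Corollary \ref{splitting} shows that $B$ is zero on homology. So the bracket vanishes for $H'$.

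The degrees occurring in $\Tor^R(k,k_{\pi,\varepsilon})$ have the form $\pi g^{-1}$ with $g\in G$. By stability, $\pi$ acts as $g$ on the component of that degree. So $\pi$ acts trivially on $\Tor^R(k,k)_G=\Tor^H(k,k)$. The restriction $\Ext^*_{H'}(k,k)\to\Ext^*_H(k,k)$ is therefore bijective. It preserves the bracket, since it is induced by a morphism of bialgebras.
\end{proof}

The differential in Theorem \ref{main} cannot be dispensed with.

\begin{prop}
Suppose that $H$ is finite-dimensional and $V\ne0$. Then $\partial\neq0$, and $\sS$ is not surjective on $HC_*(H)$. Consequently $HC_*(H)$ is not isomorphic, compatibly with $\sS$, to any direct sum of shifted Connes--Moscovici homologies of finite-dimensional bosonized Nichols algebras.
\end{prop}

\begin{proof}
In positive length, $\sS$ is zero on $HC_*(H)$ and on $E^2$, and it is surjective on $E^1$. So it suffices to show that $HC_*(H)$ is nonzero in some positive length.

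Pass to the graded basic algebra of $H$. By Igusa's formula (\cite[Theorem 3.5]{I}, recalled in \cite[Theorem 3.2]{BM}), the graded Euler characteristic of the positive part of its cyclic homology vanishes only if the graded Cartan determinant equals $1$. The projective modules are the $R\ot U$, so the Cartan matrix is that of multiplication by $\sum_N[R_N]x^N$ on the representation ring of $G$. Its determinant is
\[
\prod_{\langle g\rangle\in\langle G\rangle}\ \sum_N\mathrm{tr}(g|R_N)\,x^N .
\]
Every factor is a polynomial with constant term $1$, and the factor for $g=1$ is not constant. So the determinant is not $1$.
\end{proof}

\subsection{The Taft algebras}

Let $q$ be a primitive $n$th root of unity, with $n\ge2$. Let $H$ be generated by $g$ and $x$, with $g^n=1$, $x^n=0$, $gx=qxg$ and $\Delta x=x\ot1+g\ot x$. Then $\ad=\bigoplus_{j=1}^n\nabla(kg^j)$. The module $\nabla(kg^j)$ has basis $m_a=x^ag^{j-a}$ for $0\le a<n$, and
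\[
x\cdot m_a=(1-q^{j-a-1})\,m_{a+1}.
\]
So $L_j=L(kg^j)$ is spanned by the $m_a$ with $a<j$. The quotient $L'_j=\nabla(kg^j)/L_j$ is simple for $j<n$ and zero for $j=n$. The module $Q$ is the sum of the $L_j$ and the $L'_j$.

The generator $g$ acts by $q^N$ in length $N$, so $\Tor^H$ is the part of $\Tor^R$ whose length is divisible by $n$. We use the periodic resolutions over $k[x]/(x^n)$. The module $L_n$ is free over $R$ and contributes $HC_*(k)$. For $j<n$:
\begin{itemize}
\item $\Tor^H(k,L_j)$ has one class in degree $2d$ and length $dn$, for each $d\ge0$;
\item $\Tor^H(k,L'_j)$ has one class in degree $2d-1$ and length $dn$, for each $d\ge1$.
\end{itemize}
By Theorem \ref{main}(i),
\[
HC_{2c}(H,L_j)=k^{c+1},\qquad HC_{2c+1}(H,L'_j)=k^{c+1},
\]
and these homologies vanish in the other parity. They are the two unbounded sequences found in \cite{T}, where they arise from the one-dimensional coefficients.

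In length $dn>0$, the differential $\partial:HC_*(H,L'_j)\to HC_{*-1}(H,L_j)$ commutes with $\sS$, and its homology is killed by $\sS$. It is therefore surjective, with a one-dimensional kernel in degree $2d-1$. In length $0$ it vanishes. Theorem \ref{main}(ii) gives
\[
HC_{2c}(H)=k^n,\qquad HC_{2c+1}(H)=k^{n-1},
\]
in agreement with \cite{T}. The two unbounded sequences thus cancel, leaving the bounded classical cyclic homology. This is why neither of them occurs in it as a direct summand.

\end{document}
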